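\documentclass[a4paper,10pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{problem}{Problem}

\title{Almost all planar triangulations are almost simultaneously embeddable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been open since 2007 whether any two planar graphs on $n$ vertices have straight-line embeddings on a common set of $n$ points. We prove the asymptotic form of this statement for almost all pairs of triangulations. In fact, for every fixed $k$, almost all $k$-tuples of $n$-vertex triangulations embed on a common set of $(1+o(1))n$ points.

For random stacked triangulations, which Steiner used to construct conflict collections of logarithmic size, we show that a linear number of extra points first becomes necessary at a polylogarithmic number of graphs. With high probability, $(\log n)^{1/9}$ of them embed on $(1+o(1))n$ points, while $9\log n$ of them need more than $1.1n$ points.

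The same method yields a single set of $n$ points on which every $n$-vertex planar graph embeds after the deletion of $o(n)$ vertices.
\end{abstract}

\section{Introduction}

A planar graph \emph{embeds} on a set $P\subseteq\mathbb{R}^2$ if it has a crossing-free straight-line drawing with its vertices at distinct points of $P$. For planar graphs $G_1,\dots,G_k$, let $u(G_1,\dots,G_k)$ be the least size of a set on which all of them embed. If each graph has $n$ vertices, this number lies between $n$ and $kn$. The graphs are \emph{simultaneously embeddable} if it equals $n$, and they form a \emph{conflict collection} otherwise.

Research has concentrated on the two extreme values of $k$. For the collection of all $n$-vertex planar graphs we obtain the universal set problem. Scheucher, Schrezenmaier and Steiner~\cite{SSS} proved a lower bound of $(1.293-o(1))n$, and Gordon~\cite{Gordon} recently reduced the quadratic upper bound of Bannister et al.~\cite{BCDE} to $n^{1+o(1)}$. At the other extreme lies a question of Brass et al.

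\begin{problem}[cf.~\cite{Brass}]\label{prob}
Is $u(G_1,G_2)=n$ for all planar graphs $G_1,G_2$ on $n$ vertices?
\end{problem}

The answer is yes if one of the graphs is outerplanar~\cite{Brass}. For arbitrary pairs there are embeddings that share $\Omega(\sqrt n)$ points, see~\cite{Duj}. Most other progress has been in the negative direction. Conflict collections of sizes $7393$, $49$ and $30$ were found by Cardinal, Hoffmann and Kusters~\cite{CHK}, by Scheucher et al.~\cite{SSS} and by Steiner~\cite{Steiner}, respectively. Steiner also used random stacked triangulations to obtain conflict collections of size $(3+o(1))\log n$ for all large $n$. (Logarithms are to base $2$.)

We show that for typical triangulations any conflict is resolved by $o(n)$ extra points. A \emph{triangulation} is a maximal planar simple graph with at least four vertices. A \emph{uniform} triangulation is chosen uniformly among the labelled, or equivalently the rooted, triangulations of a given order.

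\begin{theorem}\label{thm:main}
Let $k$ be fixed and let $\mathbf G_1,\dots,\mathbf G_k$ be independent uniform triangulations on $n$ vertices. Then with high probability
\[u(\mathbf G_1,\dots,\mathbf G_k)=(1+o(1))n.\]
\end{theorem}

In particular, the $k$ embeddings have $n-o(n)$ points in common. We know of no earlier bound of this form, even for $k=2$. Randomness enters the proof only through two properties: most balls enclose polynomially many vertices in terms of their radius, and few vertices lie in large pieces cut off by triangles. The theorem does not settle Problem~\ref{prob}. It allows $o(n)$ extra points, and the proof does not apply to graphs such as a long sequence of nested triangles.

In Steiner's model we can let $k$ grow. A \emph{random stacked triangulation} is obtained from $K_4$ by repeatedly inserting a vertex of degree three into a uniformly random face.

\begin{theorem}\label{thm:stacked}
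Let $\mathbf G_1,\dots,\mathbf G_k$ be independent random stacked triangulations on $n$ vertices. With high probability the following hold.
\begin{itemize}
\item[(i)] If $k\le(\log n)^{1/9}$, then $u(\mathbf G_1,\dots,\mathbf G_k)=(1+o(1))n$.
\item[(ii)] If $k\ge 9\log n$, then $u(\mathbf G_1,\dots,\mathbf G_k)>1.1n$.
\end{itemize}
\end{theorem}

The new part is (i), and (ii) follows from the counting argument of~\cite{Steiner}. That argument also shows that a fixed set of $1.1n$ points hosts a random stacked triangulation only with exponentially small probability. So the point set in (i) has to depend on the graphs. If a few vertices may be deleted, one set serves all planar graphs.

\begin{theorem}\label{thm:universal}
There is a set of $n$ points on which every $n$-vertex planar graph embeds after the deletion of $o(n)$ vertices.
\end{theorem}

\paragraph{\textbf{Overview.}}
Section~\ref{sec:prelim} collects tools for straight-line embeddings. In Section~\ref{sec:common} we construct a point set that splits into small prescribed configurations in $k$ different ways. This gives a general upper bound on $u$ (Theorem~\ref{thm:aux}) for graphs in which most vertices lie in small pieces strung along a closed curve. We find such pieces in uniform triangulations in Section~\ref{sec:uniform}, and in random stacked triangulations in Section~\ref{sec:stacked}. Section~\ref{sec:universal} contains the proof of Theorem~\ref{thm:universal}.

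\section{Minors, tiles and free sets}\label{sec:prelim}

Triangulations are $3$-connected, and we identify them with their unique embeddings in the sphere. We use the following standard criterion. It holds because the associated piecewise linear map has degree one inside the outer triangle and degree zero outside.

\begin{observation}\label{obs:orient}
Fix a plane embedding of a triangulation and orient its inner faces counterclockwise. If a placement of the vertices maps every inner face to a non-degenerate counterclockwise triangle, then it is a straight-line embedding.
\end{observation}

The first lemma lets us pass to minors. It uses the vertex splitting from Wood's proof~\cite{Wood} of F\'ary's theorem.

\begin{lemma}\label{lem:minor}
Let $H$ and $G$ be triangulations such that $H$ is a minor of $G$. If $H$ embeds on $P$, then $G$ embeds on a set obtained by adding at most $|V(G)|-|V(H)|$ points to $P$.
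\end{lemma}

\begin{proof}
We may assume that $|V(G)|>|V(H)|$. We first find an edge $e$ that lies in no separating triangle and such that $H$ is a minor of $G/e$. Choose branch sets for $H$ that partition $V(G)$, and an edge $uv$ within a branch set. We can take $e=uv$ unless $uv$ lies in a separating triangle $uvw$.

Such a triangle meets at most two branch sets. As $H$ is $3$-connected, all other branch sets lie on one side of it, and $H$ remains a minor when we delete the vertices on the other side. Let $v=x_0,x_1,\dots,x_s=w$ be the path of neighbours of $u$ along that other side. Choose an edge $x_ix_j$ with $j-i\ge2$ minimal. Then $u$ and $x_{i+1}$ have exactly two common neighbours, and $e=ux_{i+1}$ is as required.

Now $G/e$ is a triangulation, so by induction it suffices to undo this contraction with one new point. Write $e=ab$, and let $x,y$ be the common neighbours of $a$ and $b$. Put $a$ at the position of the contracted vertex. The rays from there to $x$ and $y$ bound an angle in $(0,2\pi)$ occupied by the faces that were incident with $b$. Put $b$ on the bisector of this angle, close to $a$. The two new faces are correctly oriented and all others keep their orientation, so Observation~\ref{obs:orient} applies.
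\end{proof}

A \emph{tile} is a plane triangulation with outer vertices $a,b,c$ in counterclockwise order. Its \emph{size} is the number of its inner vertices. We draw tiles with exponentially growing heights, following Bannister et al.

\begin{lemma}[cf.~\cite{BCDE}]\label{lem:tile}
For every tile of size $q$ there are a numbering $v_1,\dots,v_q$ of its inner vertices and a permutation $\pi$ of $[q]$ with the following property. Let $0\le s\le m-q$ be integers and $Q=4m$. Place
\[a\text{ at }(s+\tfrac23,0),\qquad b\text{ at }(s+q+\tfrac13,0),\qquad v_i\text{ at }(s+\pi(i),Q^{s+i}).\]
Then all inner faces not containing $c$ are counterclockwise, and the $x$-coordinate increases strictly along the path of neighbours of $c$ from $a$ to $b$.
\end{lemma}

\begin{proof}
Take a canonical ordering $a,b,v_1,\dots,v_q,c$, see~\cite{FPP}. The earlier neighbours of $v_i$ form a subpath, with at least two vertices, of the upper boundary of the graph induced by the earlier vertices. Define $\pi$ by inserting $v_i$ into the left-to-right order immediately after the first vertex of this subpath. Then the upper boundary stays $x$-monotone throughout.

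A line through two earlier points has absolute slope at most $3Q^{s+i-1}$, and all horizontal distances are less than $m$. Hence $v_i$ lies above every such line, and the faces created by $v_i$ are counterclockwise.
\end{proof}

We also need the following theorem, which combines results of Da Lozzo et al.~\cite{DDFMR} and Dujmovi\'c et al.~\cite{DFGMR}.

\begin{theorem}[cf.~\cite{DM}, Theorem~1]\label{thm:free}
Let $G$ be a plane graph. Suppose that a simple closed curve passes through vertices $v_1,\dots,v_s$ in this order, and that every closed edge either lies on the curve or meets it in at most one point. Then for all $x_1<\dots<x_s$ there is a straight-line embedding of $G$ that places each $v_i$ at $(x_i,0)$.
\end{theorem}

Finally, we use the separator theorem of Lipton and Tarjan~\cite{LT} in the following form: from every $n$-vertex planar graph one can delete $O(n/\sqrt q)$ vertices so that all remaining components have at most $q$ vertices.

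\section{A common point set}\label{sec:common}

The next lemma gives one point set with $k$ different linear images. Each image is a row of configurations as in Lemma~\ref{lem:tile}, and all the permutations involved can be chosen independently. The points are indexed by the routes through a butterfly network whose switches are set to these permutations.

\begin{lemma}\label{lem:butterfly}
Let $m,k,B$ be positive integers, $Q=4m$, $L=Bm^{k-1}$ and $0<\delta<1/10$. There are invertible linear maps $\Phi_1,\dots,\Phi_k$ and points $o_{j,z}$, for $j\in[k]$ and $z\in[L]$, with the following properties.
\begin{itemize}
\item[(i)] The $x$-coordinate of $o_{j,z+1}$ exceeds that of $o_{j,z}$ by more than $m+1$.
\item[(ii)] For every choice of permutations $\pi_{j,z}$ of $[m]$ there is a set $P$ of $Lm$ points such that, for each $j$, the set $\Phi_j(P)$ has a point within distance $\delta$ of each of the points
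\[o_{j,z}+(\pi_{j,z}(\beta),Q^\beta),\qquad z\in[L],\ \beta\in[m].\]
\end{itemize}
\end{lemma}

\begin{proof}
For given $j$, identify $[L]$ with the set of tuples
\[z=(\alpha_0,\dots,\alpha_{j-1};\beta_{j+1},\dots,\beta_k),\]
where $\alpha_0\in[B]$ and all other entries lie in $[m]$. The order of these tuples is chosen below. For small $\varepsilon>0$ put
\[\Phi_j(x,y)=(\varepsilon^{-j}x+\varepsilon^{j+1/2}y,\ \varepsilon^jy),\qquad
o_{j,z}=\Phi_j\Big(\sum_{i<j}\varepsilon^i\alpha_i,\ \sum_{i>j}\varepsilon^{-i}Q^{\beta_i}\Big).\]
The $x$-coordinate of $o_{j,z}$ is $\sum_{i<j}\varepsilon^{i-j}\alpha_i+\sum_{i>j}\varepsilon^{j-i+1/2}Q^{\beta_i}$. The exponents of $\varepsilon$ here are negative and distinct. So the difference of this coordinate for any two tuples tends to infinity in absolute value as $\varepsilon\to0$. Ordering the tuples by this coordinate gives~(i).

Now let the permutations be given. For $w=(\alpha_0,\beta_1,\dots,\beta_k)\in[B]\times[m]^k$ define, for $j=1,\dots,k$ in turn,
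\[z_j=(\alpha_0,\dots,\alpha_{j-1};\beta_{j+1},\dots,\beta_k),\qquad \alpha_j=\pi_{j,z_j}(\beta_j).\]
Each step replaces $\beta_j$ by $\alpha_j$ and is a bijection of $[B]\times[m]^k$. Hence, for every $j$, the map $w\mapsto(z_j,\beta_j)$ is a bijection onto $[L]\times[m]$. Let $P$ consist of the points
\[p(w)=\Big(\sum_{i=0}^k\varepsilon^i\alpha_i,\ \sum_{i=1}^k\varepsilon^{-i}Q^{\beta_i}\Big).\]
Then
\[\Phi_j(p(w))-o_{j,z_j}=\Phi_j\Big(\sum_{i\ge j}\varepsilon^i\alpha_i,\ \sum_{i\le j}\varepsilon^{-i}Q^{\beta_i}\Big)=(\alpha_j,Q^{\beta_j})+O(\sqrt\varepsilon),\]
with a constant depending only on $m$ and $k$. So one sufficiently small $\varepsilon$ gives (ii) for all choices of the permutations.
\end{proof}

The following structure allows us to complete a row of tiles to an embedding of the whole graph.

\begin{definition}\label{def:necklace}
Let $G$ be an $n$-vertex triangulation. A \emph{$(q,r)$-necklace} in $G$ consists of a triangulation $H$ that is a minor of $G$, and discs $D_1,\dots,D_\ell$ with disjoint interiors bounded by triangles $F_1,\dots,F_\ell$ of $H$, such that the following hold.
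\begin{itemize}
\item[(i)] Deleting all vertices in the interiors of the discs leaves a triangulation $H_0$ whose dual has a cycle through the faces $D_1,\dots,D_\ell$ in this order.
\item[(ii)] Each $D_i$ contains triangles $F_i',F_i''$ such that $F_i,F_i',F_i''$ are vertex-disjoint and nested in this order.
\item[(iii)] The numbers $q_i$ of vertices strictly inside $F_i''$ satisfy $1\le q_i\le q$ and $\sum_iq_i\ge n-r$.
\end{itemize}
\end{definition}

We allow $\ell=0$, so there is always a necklace with $r=n$.

\begin{theorem}\label{thm:aux}
Let $G_1,\dots,G_k$ be $n$-vertex triangulations, where $G_j$ has a $(q,r_j)$-necklace. Then for every integer $m\ge2q$,
\[u(G_1,\dots,G_k)\le\Big(1+\frac{2q}{m}\Big)n+2m^k+\sum_{j=1}^k(r_j+q).\]
\end{theorem}

\begin{proof}
In each necklace, cut the sequence $q_1,\dots,q_\ell$ greedily into consecutive groups of sum at most $m$. There are at most $n/(m-q)+1$ groups. Let $B\ge1$ be minimal such that $L=Bm^{k-1}$ is at least the number of groups in each necklace. Then $Lm\le(1+2q/m)n+2m^k$.

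There are finitely many tiles of size at most $m$. So we can choose $\delta$ such that the conclusions of Lemma~\ref{lem:tile} persist when the inner vertices move by at most $\delta$. Fix $\Phi_j$ and $o_{j,z}$ as in Lemma~\ref{lem:butterfly}. We now treat each graph $G_j$ separately, with the notation of Definition~\ref{def:necklace}.

\emph{Embedding $H_0$.} Suppose that $q_i$ belongs to the $z$-th group and that its predecessors in this group have sum $s$. Define the points
\[a_i=o_{j,z}+(s+\tfrac23,0),\qquad b_i=o_{j,z}+(s+q_i+\tfrac13,0).\]
The $x$-coordinates of $a_1,b_1,a_2,b_2,\dots$ are strictly increasing.

Draw the dual cycle of $H_0$ as a closed curve. Suppose it enters $F_i=w_1w_2w_3$ through $w_1w_2$ and leaves through $w_1w_3$. Insert a vertex $p_i$ of degree three into this face, and another one, $p_i'$, into $w_1p_iw_3$. Reroute the curve along the edge $p_ip_i'$. By Theorem~\ref{thm:free}, the resulting triangulation has an embedding with $p_i$ and $p_i'$ at the projections of $a_i$ and $b_i$ to the $x$-axis.

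The outer face of this embedding lies in at most one disc $D_i$. We discard that disc together with its interior vertices. Every other triangle $F_i$ is drawn with the two projections in its interior. Delete all $p_i,p_i'$, and perturb the embedding of $H_0$ so that no vertex lies on the $x$-axis.

\emph{Choosing the tiles.} Each remaining $F_i$ has corners on both sides of the $x$-axis. Label its corners $c,v,w$ counterclockwise so that $c$ is above the axis. Assume that $v$ is below the axis; the case of $w$ is symmetric. By Menger's theorem there are three disjoint paths from $F_i$ to $F_i''$ in $D_i$. Each contains exactly one vertex of $F_i'$. Say the path from $v$ passes through $v'\in F_i'$ and ends in $a$, and the path from $w$ passes through $w'\in F_i'$ and ends in $b$.

Contract the path from $c$ into $c$. Contract the other two paths to edges $va$ and $wb$ so that $v'$ is merged with $v$ and $w'$ with $b$. The edge $v'w'$ becomes $vb$. Delete everything else between $F_i$ and $F_i''$. Now $D_i$ is triangulated by the four faces
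\[cva,\qquad vwb,\qquad wcb,\qquad vba\]
and a tile of size $q_i$ with outer vertices $a,b,c$. Doing this for all remaining $i$ gives a triangulation $H'$ that is a minor of $G_j$.

Let $\pi_{j,z}$ act on each block $\{s+1,\dots,s+q_i\}$ of the $z$-th group as the permutation that Lemma~\ref{lem:tile} assigns to the corresponding tile, and as the identity elsewhere. Once these permutations are chosen for all $j$, let $P$ be the set from Lemma~\ref{lem:butterfly}.

\emph{Embedding $H'$.} Place the inner vertices of the tiles at the corresponding points of $\Phi_j(P)$, and the vertices $a,b$ of the $i$-th tile at $a_i,b_i$. Take the embedding of $H_0$ and multiply its $y$-coordinates by a large number $\Lambda$. We check that all inner faces are counterclockwise.

This is clear for the faces inherited from $H_0$. For the faces of a tile that avoid $c$, it follows from the choice of $\delta$. For the faces of a tile that contain $c$, it holds for large $\Lambda$: the neighbours of $c$ in the tile form an $x$-monotone path, and $c$ moves vertically upwards to infinity. For large $\Lambda$ the points $a_i,b_i$ lie inside the stretched triangle $F_i$, which settles $cva$, $vwb$ and $wcb$. Also $v$ then lies below the horizontal line through $a_i$ and $b_i$, which settles $vba$.

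By Observation~\ref{obs:orient}, we have embedded $H'$ with at least $n-r_j-q$ vertices on $\Phi_j(P)$. By Lemma~\ref{lem:minor}, the graph $G_j$ embeds on $\Phi_j(P)$ together with at most $r_j+q$ further points. Apply $\Phi_j^{-1}$ and take the union over all $j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:uniform}

We use two well-known facts about triangulations: every minimal set of vertices separating two given vertices induces a cycle, and the vertices on each side of an induced cycle form a connected subgraph. Note also that two triangles in a plane graph never cross. We begin with a lemma that turns nested cycles into nested triangles.

\begin{lemma}\label{lem:shrink}
Let $C^-,C,C^+$ be disjoint cycles in a triangulation, where $C$ is induced and $C^-,C^+$ lie on different sides of $C$. By contracting edges of $C$ and deleting other vertices strictly between $C^-$ and $C^+$, one can obtain a triangulation in which $C$ has become a triangle.
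\end{lemma}

\begin{proof}
Let $|C|\ge4$. For a triangle $vwx$ with $vw\in E(C)$, we have $x\notin V(C)$. Call its open side that avoids $C$ a \emph{pocket} of $vw$. A pocket that meets $C^-$ contains all but at most one vertex of $C^-$. Any two such pockets therefore intersect, and so they are nested. The closure of a pocket contains only one edge of $C$. Hence at most one edge has a pocket meeting $C^-$, and likewise for $C^+$.

Choose any other edge of $C$ and delete all vertices in its pockets. These lie strictly between $C^-$ and $C^+$. The edge now lies in no separating triangle. Contracting it gives a triangulation in which $C$ is shorter and still induced. Repeat.
\end{proof}

Let $G$ be an $n$-vertex triangulation. Write $N_R(X)$ for the set of vertices at distance at most $R$ from $X$. The \emph{hull} $X^\bullet$ of a connected vertex set $X$ is the complement of the component of $G-X$ that has more than $n/2$ vertices. If there is no such component, put $X^\bullet=V(G)$. Hulls are connected and increase with $X$.

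Let $h_R$ be the fraction of vertices $v$ with $|N_R(v)^\bullet|>R^5$. Let $\tau_R$ be the fraction of vertices that lie in an open side of a triangle containing more than $R$ and at most $n/2$ vertices. We show that $G$ has a good necklace whenever these fractions are small. The dual cycle comes from the following theorem on Tutte cycles.

\begin{theorem}[cf.~\cite{Tutte56,Thomassen}]\label{thm:tutte}
Let $\Gamma$ be a facial cycle of a $2$-connected plane graph. Then there is a cycle $J$ such that every component left after deleting $V(J)$ has at most three neighbours on $J$, and at most two if it contains a vertex of $\Gamma$.
\end{theorem}

\begin{proposition}\label{prop:necklace}
Let $R$ be a sufficiently large even integer and $n\ge10R^{60}$. Every $n$-vertex triangulation $G$ has an $(R^{60},r)$-necklace with
\[r=\Big(h_{2R}+h_{R^{12}}+4\tau_{R/2}+O\Big(\frac{\log R}{R}\Big)\Big)n,\]
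where the implied constant is absolute.
\end{proposition}

\begin{proof}
\emph{Step 1: well-separated pieces.} Put $M=R^{60}$. Call a vertex \emph{good} if it is counted by neither $h_{2R}$ nor $h_{R^{12}}$. Choose a set $S$ of $O(n/R^6)$ vertices such that all components of $G-S$ have at most $R^{12}$ vertices. If $s\in S$ is within distance $R$ of a good vertex, then $|N_R(s)|\le(2R)^5$. So $N_R(S)$ contains only $O(n/R)$ good vertices. Let $U$ be the set of all other good vertices.

For $0\le\rho\le R$, call the components of $G[N_\rho(U)]$ the \emph{$\rho$-clusters}. A cluster avoids $S$, so it has at most $R^{12}$ vertices. It contains a good vertex, so its hull has at most $M$ vertices.

The hulls of distinct $\rho$-clusters $K,K'$ are strictly nested or disjoint. Indeed, if $K'\subseteq K^\bullet$, then $K$ and the large component of $G-K$ lie in the large component of $G-K'$. If neither cluster lies in the hull of the other, then the connected set $K^\bullet$ avoids $K'$, and so it lies in the large component of $G-K'$.

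For $v\in U$, let $w_\rho(v)$ be the largest size of a hull of a $\rho$-cluster that contains $v$. It is non-decreasing in $\rho$ and lies between $1$ and $M$, so it can double at most $\log M$ times. Averaging over $\rho=R/2,R/2+7,R/2+14,\dots$, we find $\rho\in[R/2,R-7]$ such that
\[w_{\rho+7}(v)<2w_\rho(v)\]
for all but $O(n\log R/R)$ vertices $v\in U$.

Let $K_1,\dots,K_\ell$ be the $\rho$-clusters whose hull is maximal and makes up more than half of the maximal hull of a $(\rho+7)$-cluster containing it. The sets $K_i^\bullet$ cover all $v\in U$ that satisfy the displayed inequality. Distinct $K_i$ lie in distinct maximal hulls of $(\rho+7)$-clusters. Hence the sets $N_7(K_i)^\bullet$ are pairwise disjoint and have at most $M$ vertices. Also $|K_i|>R/2$, since $K_i$ contains a ball of radius $\rho$.

For $1\le j\le7$, let $O_{ij}=V(G)\setminus N_j(K_i)^\bullet$, and let $C_{ij}$ be the set of vertices outside $O_{ij}$ with a neighbour in $O_{ij}$. Each of them is at distance exactly $j$ from $K_i$, and has neighbours in both connected sets $O_{ij}$ and $N_{j-1}(K_i)$. So $C_{ij}$ is a minimal separator. Thus $C_{i1},\dots,C_{i7}$ are disjoint nested induced cycles, with $K_i^\bullet$ strictly inside $C_{i1}$. The closed inner discs of the cycles $C_{i7}$ are pairwise disjoint.

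\emph{Step 2: separating triangles.} We may assume that $\tau_{R/2}<1/4$, as otherwise $r\ge n$. Then every triangle has a unique open side with fewer than $n/4$ vertices, which we call its \emph{inside}. Discard every $K_i$ that lies inside a triangle. Its hull lies inside the same triangle, so the discarded hulls have at most $\tau_{R/2}n$ vertices in total. If no cluster remains, the empty necklace suffices. Otherwise, renumber the remaining clusters.

Some vertex $v_0$ of $C_{17}$ lies inside no triangle. Indeed, the insides of two triangles are nested or disjoint, and no edge joins disjoint insides. If the claim failed, the whole cycle $C_{17}$ would lie inside one triangle. So would one of its sides. This side cannot be $O_{17}$, so $K_1$ would have been discarded.

\emph{Step 3: a dual cycle through all pieces.} Write $C_i=C_{i5}$. Delete from $G$ the vertices strictly inside each $C_i$, and call the resulting faces $f_i$ \emph{holes}. All faces of this graph are bounded by cycles, and two faces share at most one edge. So its dual is simple and $2$-connected. Apply Theorem~\ref{thm:tutte} to the dual, with $\Gamma$ the cycle of faces around $v_0$. We claim that $J$ contains every hole.

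Let $Y$ be a component of the dual minus $V(J)$. Both $Y$ and its complement are connected in the dual, so the faces in $Y$ form one side of a cycle $\partial Y$. Suppose that the neighbours of $Y$ on $J$ are $h$ holes and $g$ other faces, so $g+h\le3$. Each of these $g$ faces has three edges, of which $J$ crosses two. Hence $\partial Y$ consists of $g$ single edges together with edges from exactly $h$ of the cycles $C_i$.

The cycles $C_i$ are disjoint, so $h\ge2$ would force $g\ge2$, which is impossible. If $h=0$, then $g=3$. If $h=1$, then $\partial Y\ne C_i$ because $J$ has more than one vertex, and so $g=2$ because $C_i$ is induced. In both cases $Y$ has three neighbours. Thus $Y$ contains no face at $v_0$, and $v_0$ lies strictly on the other side of $\partial Y$.

If $h=0$, the choice of $v_0$ shows that $Y$ is the inside of the triangle $\partial Y$. So $Y$ contains no hole by Step~2. If $h=1$, with hole $f_i$ on $J$, then $V(\partial Y)\subseteq N_6(K_i)$. The connected set $O_{i6}$ avoids $\partial Y$ and contains $v_0$ and all other clusters $K_{i'}$. Again $Y$ contains no hole. This proves the claim.

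\emph{Step 4: the necklace.} Return to $G$. For each $i$, apply Lemma~\ref{lem:shrink} to $C_{i2}$, $C_{i3}$ and $C_{i4}$ in turn, each time with its two neighbouring cycles. Let $H$ be the resulting triangulation, and let $F_i'',F_i',F_i$ be the resulting triangles. The triangle $F_i''$ encloses $K_i^\bullet$ and at most $M$ vertices. So conditions (ii) and (iii) of Definition~\ref{def:necklace} hold.

It remains to check (i). The graph $H_0$ agrees with $G$ outside the holes, and the cycles $C_i$ still have no chords. Therefore the faces of $H_0$ inside $C_i$ induce a connected bridgeless subgraph of the dual. This subgraph has maximum degree three, so it is $2$-connected. The cycle $J$ enters and leaves $f_i$ through two edges of $C_i$. The faces on the inner side of these edges are distinct from each other and from the face bounded by $F_i$. By $2$-connectivity, they are joined by a dual path inside $C_i$ through the latter face. Replacing each $f_i$ in $J$ by this path gives the required cycle. Number the discs along it.
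\end{proof}

\begin{lemma}\label{lem:uniform}
For a uniform triangulation on $n$ vertices, both $\limsup_{n}\mathbb E h_R$ and $\limsup_{n}\mathbb E\tau_R$ tend to $0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Angel and Schramm~\cite{AS} proved that uniform rooted triangulations converge locally to an infinite triangulation with one end. In this limit, the ball of radius $R$ around the root, together with the finite components of its complement, almost surely has at most $R^{4+o(1)}$ vertices. This is~\cite[Theorem~1.1]{Angel}. It is stated there for triangulations with double edges allowed and, as noted there, it carries over to simple triangulations through the relation between the two limits given in~\cite{AS}.

So with probability tending to $1$ as $R\to\infty$, this set has at most $R^5$ vertices. That event is certified by a finite neighbourhood of the root, namely one that contains the set and paths outside it joining all its neighbours. By local convergence, the root of the finite triangulation is counted by $h_R$ with a probability whose upper limit in $n$ tends to $0$ as $R\to\infty$. Given the unrooted triangulation, each vertex $v$ is the root with probability $\deg(v)/(6n-12)\ge1/(2n)$. The claim for $h_R$ follows.

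Let $\psi_j$ be the number of rooted triangulations with $j+3$ vertices. By Tutte's formula~\cite{Tutte62}, we have $\psi_j=\Theta((j+1)^{-5/2}(256/27)^j)$. Cutting along a triangle shows that the expected number of sides of triangles with exactly $j\le n/2$ vertices is at most
\[\frac{6n\,\psi_j\psi_{n-3-j}}{\psi_{n-3}}=O(nj^{-5/2}).\]
Hence $\mathbb E\tau_R=O(\sum_{j>R}j^{-3/2})=O(R^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<\eta<1/2$. By Proposition~\ref{prop:necklace} and Lemma~\ref{lem:uniform}, there is a constant $q$ such that, for large $n$, each $\mathbf G_j$ has a $(q,r_j)$-necklace with $\mathbb Er_j\le\eta^2n/k$. With probability at least $1-\eta$ we have $\sum_jr_j\le\eta n$. In that case Theorem~\ref{thm:aux} with $m=\lceil q/\eta\rceil$ gives
\[u(\mathbf G_1,\dots,\mathbf G_k)\le(1+3\eta)n+O_{k,\eta}(1).\]
As $\eta$ was arbitrary, the theorem follows.
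\end{proof}

\section{Random stacked triangulations}\label{sec:stacked}

Stacked triangulations have many large separating triangles, so Proposition~\ref{prop:necklace} does not help here. We find the necklace directly.

\begin{proposition}\label{prop:stacked}
For every sufficiently small $\eta>0$ there is $q\le2^{\eta^{-7}}$ such that, for $n\ge4q$, a random stacked triangulation on $n$ vertices has a $(q,r)$-necklace with $\mathbb Er=O(\eta n)$.
\end{proposition}

\begin{proof}
A \emph{region} is a triangle that is a face at some time of the construction. Its \emph{size} is the number of vertices eventually inserted into it. Emptying some regions leaves a stacked triangulation. Every stacked triangulation has a Hamiltonian dual: an insertion replaces a cubic vertex of the dual by a triangle, and this preserves Hamiltonicity. So any regions with disjoint interiors satisfy condition (i) of Definition~\ref{def:necklace}, in a suitable order.

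The first vertex inserted into a region of size $j$ splits it into three children. Their sizes follow a P\'olya urn with initial weights $1$ and increments $2$. Given their sizes, the children are filled independently by the same rule. So the size of a specified child is binomial with parameters $j-1$ and $X$, where $\mathbb P(X\le x)=\sqrt x$. We have $\mathbb P(X\ge1-\eta/24)\ge\eta/48$. By Markov's inequality, if $j\ge12/\eta$, the child has size at least $(1-\eta/6)j$ with probability at least $\eta/96$.

Starting from a region $F$, pass to a child three times so as to replace its three corners in a fixed order, and call the result $F'$. Obtain $F''$ from $F'$ in the same way. Call $F$ \emph{good} if $F''$ exists and has at least $1-\eta$ times the size of $F$. Conditioned on any size of at least $24/\eta$, a region is good with probability at least $p=(\eta/96)^6$. Put
\[T=\lceil p^{-1}\ln(1/\eta)\rceil,\qquad \lambda=T/\eta,\qquad A=\lambda^T/\eta,\qquad q=\lceil A/\eta\rceil.\]
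Then $\log q=O(\eta^{-6}\log^2(1/\eta))$, which is at most $\eta^{-7}$ for small $\eta$.

Consider the $2N-4$ faces at the time when $N=\lceil n/A\rceil$ vertices are present. Discard those of size less than $\eta A$, which contain $O(\eta n)$ vertices. By exchangeability, two given later vertices fall into the same face with probability $3/(2N-2)$. So the expected sum of the squared sizes is $O(nA)$. Discard also the faces of size more than $A/\eta$, which therefore contain $O(\eta n)$ vertices in expectation.

Now perform $T$ rounds, starting with the remaining faces. In each round, select every current region that is good. Replace every other current region, of size $j$ say, by those of its sixth-generation descendants that have size at least $j/\lambda$. All tested regions have size at least $\eta A/\lambda^{T-1}=\lambda\ge24/\eta$.

A replacement loses at most $3^6+3^6j/\lambda=O(j/\lambda)$ vertices. Over all rounds this amounts to $O(Tn/\lambda)=O(\eta n)$. The regions still current after $T$ rounds contain at most $(1-p)^Tn\le\eta n$ vertices in expectation. In the selected regions, at most $\eta n$ vertices fail to lie strictly inside the triangles $F''$. Finally, $N=O(\eta n)$. So the selected regions form the required necklace, with $H$ the graph itself.
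\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stacked}]
For (i), apply Proposition~\ref{prop:stacked} with $\eta=(\log n)^{-1/8}$, and put $m=\lceil q/\eta\rceil$. Then $\log m\le2(\log n)^{7/8}$. Since $7/8+1/9<1$, both $m^k$ and $kq$ are $o(n)$. Moreover, $\mathbb E\sum_jr_j=O(k\eta n)=o(n)$. The claim follows from Markov's inequality and Theorem~\ref{thm:aux}.

For (ii) we follow~\cite{Steiner}. Label the vertices by their insertion times. The model is uniform on $2^{n-4}(n-3)!$ labelled graphs, and each placement of the labelled vertices embeds at most one of them~\cite{CHK}. Put $N=\lfloor1.1n\rfloor$. For large $n$, the graph $\mathbf G_j$ embeds on a fixed set of $N$ points with probability at most
\[\binom Nn\frac{n!}{2^{n-4}(n-3)!}\le16n^3\,2^{0.49n-n}\le2^{-n/2}.\]
By perturbation it suffices to consider point sets in general position, and embeddability depends only on the order type. There are $N^{(4+o(1))N}$ labelled order types of such sets~\cite{Alon}. Hence
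\[\mathbb P\big(u(\mathbf G_1,\dots,\mathbf G_k)\le N\big)\le2^{(4.4+o(1))n\log n-kn/2}=o(1).\qedhere\]
\end{proof}

\section{An almost universal point set}\label{sec:universal}

Our last application of Lemma~\ref{lem:butterfly} uses one linear map for each permutation instead of one for each graph.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Fix $q\ge2$, and put $m=q^2$ and $k=m!$. Enumerate the permutations of $[m]$ as $\pi_1,\dots,\pi_k$. Every planar graph with at most $m$ vertices is a subgraph of the graph on the inner vertices of some tile of size $m$. Choose such a tile, and say that the graph has \emph{type} $j$ if Lemma~\ref{lem:tile} assigns $\pi_j$ to the tile.

Apply Lemma~\ref{lem:butterfly} with $B=1$, with $\delta$ as in the proof of Theorem~\ref{thm:aux}, and with $\pi_{j,z}=\pi_j$ for all $z$. We obtain a set $P_0$ of $m^k$ points. Any disjoint union of $m^{k-1}$ graphs of type $j$ embeds on $\Phi_j(P_0)$, with the graphs in disjoint vertical strips. So it also embeds on $P_0$. Let $P$ consist of $\lfloor n/m^k\rfloor$ translates of $P_0$ with disjoint convex hulls, padded arbitrarily to $n$ points.

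Given an $n$-vertex planar graph, delete $O(n/\sqrt q)$ vertices so that all components have at most $q$ vertices. After deleting at most $m$ more vertices, we can group the components into graphs with between $m-q$ and $m$ vertices. After deleting at most $km^k$ more, the number of graphs of each type is divisible by $m^{k-1}$. Fill the translates of $P_0$ one at a time, each with graphs of a single type. Either all these graphs are placed, or all translates are filled and at least $(1-1/q)(n-m^k)$ vertices are placed. In both cases $O(n/\sqrt q)+O_q(1)$ vertices are deleted. Letting $q$ tend to infinity slowly with $n$ completes the proof.
\end{proof}

\end{document}
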